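\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbf{E}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\se}{\widehat{\mathrm{se}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Inference In High-dimensional Single-Index Models\\ Without Symmetric Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Confidence intervals for the coefficients of a high-dimensional single-index model with an unrestricted link have relied on elliptical symmetry of the design. We show that, for all but a vanishing fraction of sparse coefficient vectors, symmetry can be dropped at no first-order cost. The design may be any unknown, well-conditioned distribution that satisfies the Hanson--Wright inequality. It may be skewed, dependent or discrete, and its precision matrix may be dense. The link may be random, discontinuous and non-monotone. For sparsity ranging from polylogarithmic up to $\sqrt n$ over a polylogarithm, we construct a polynomial-time estimator that is $\sqrt n$-consistent and asymptotically normal after studentization. Its variance is at most the semiparametric efficiency bound for a Gaussian design with the same covariance. Neither the exceptional set of coefficients nor a lower bound on the number of nonzero coefficients can be dispensed with.
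\end{abstract}

\noindent\textbf{Keywords:} sparsity, debiased inference, linearity condition, random projections, semiparametric efficiency

\section{Introduction and Background}

In a single-index model the response depends on the covariates $x\in\R^p$ only through a linear form $\ip x\tau$, by way of an unknown link. Brillinger (1982) and Li and Duan (1989) found that when $x$ is Gaussian or elliptically symmetric, least squares estimates a multiple of $\tau$ whatever the link may be. Plan and Vershynin (2016) carried this over to the lasso. Eftekhari, Banerjee and Ritov (2021) combined it with debiasing and obtained $\sqrt n$-consistent, asymptotically normal estimates of individual coefficients for $p\gg n$, with no smoothness of the link. These results rest on linearity of $\E[x\mid\ip x\tau]$, which holds for all $\tau$ only under elliptical symmetry (Eaton, 1986). Inference beyond such designs is the first open problem listed by Eftekhari et al.

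Bellec (2022) and Sawaya, Uematsu and Imaizumi (2024) treat $p$ proportional to $n$, again for Gaussian designs. Work on other designs gives up something else. Yang, Balasubramanian and Liu (2017) need the density of $x$, and Bruna, Pillaud-Vivien and Zweig (2023) need the link. Ai et al.\ (2014) allow independent subgaussian covariates and incur a bias that does not decrease with $n$. Dai et al.\ (2022) assume a monotone Lipschitz link and obtain the rate $n^{-1/3}$. Cui, Guo and Zhang (2024) derive tests from a nonconvex profile least squares criterion for a smooth link. We know of no published method that gives $\sqrt n$-intervals in high dimensions when the link is irregular and the design is unknown and asymmetric.

This paper gives such a method for most coefficient vectors. It runs in polynomial time, needs no sparsity of the precision matrix, covers links that are uncorrelated with the index, and adapts to the Fisher information of the link.

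We observe $n$ iid copies $z_i=(x_i,y_i)$ of
\begin{equation}\label{model}
y=f(\ip x\tau),
\end{equation}
where $f$ is a random real function independent of $x$. Let $Q(\cdot\mid t)$ be the law of $f(t)$. The Markov kernel $Q$ is fixed and unknown, while $p$, the design and $\tau$ vary with $n$. The parameter of interest is the direction $\theta=\pm\tau/\|\tau\|_2$.

\textbf{Notation.} Put $\ell=\log(np)$. We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm and $\|\cdot\|_{\psi_1}$ for the subexponential norm. The Fourier transform is $\hat\Phi(\omega)=\int\Phi(t)e^{-i\ip\omega t}dt$. The symbol $\E$ denotes expectation over the data for fixed $\tau$, and $\E^\circ$ the same expectation with the design replaced by $N(0,\Sigma)$, where $\Sigma=\Cov(x)$. The symbol $\ell^{O(1)}$ denotes a power of $\ell$ whose exponent is an absolute constant, not depending on the constant $C_0$ below.

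We work under three assumptions.
\begin{enumerate}
\item[(A1)] (Design.) $\E x=0$, and for a constant $\kappa$ the eigenvalues of $\Sigma$ lie in $[\kappa^{-2},\kappa^2]$ and, for all symmetric $B$ and $t>0$,
\[
\p\big(|x^TBx-\tr(B\Sigma)|>t\big)\le2\exp\Big[-\min\Big(\frac{t^2}{\kappa^4\|B\|_F^2},\frac t{\kappa^2\|B\|}\Big)\Big].
\]
\item[(A2)] (Coefficients.) Sets of coefficient vectors are measured by the law $\pi_n=N(\tau^0,D)$. Here $\tau^0$ and $D$ are supported on a common set of at most $s$ coordinates, $\tr D=1$, and $\tr(D\Sigma)\to v$. With $b=1/\|D\|$ and a sufficiently large absolute constant $C_0$,
\[
\delta:=b^{-1/2}+\|\tau^0\|+s/\sqrt n\le\ell^{-C_0}.
\]
\item[(A3)] (Link.) For $\zeta\sim N(0,v)$ and $y^\circ=f(\zeta)$, at least one of $\E[\zeta\mid y^\circ]$ and $\E[\zeta^2-v\mid y^\circ]$ is not almost surely zero.
\end{enumerate}
In the basic case $\tau^0=0$ and $D$ is $1/s$ times the identity on the support. Then $b=s$, and $\theta$ is uniform on the unit sphere of that support. The law $\pi_n$ serves only to give a meaning to ``most $\tau$''. It is unknown to the procedure, and our confidence statements are frequentist, at a fixed $\tau$.

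Hall and Li (1993) proved that $\E[x\mid\ip x\tau]$ is nearly linear for most $\tau$, which is the usual defense of the linearity condition. This is not enough for inference. Let $x$ have independent standardized coordinates with third moment $m_3\neq0$, and let $f(t)=t+t^2$. The least squares coefficients are $\tau_j+m_3\tau_j^2$. For a typical $s$-sparse $\tau$ they depart from proportionality to $\tau$ by order $1/s$ per active coordinate. This exceeds $n^{-1/2}$ in the entire range $s\ll\sqrt n$. Two questions arise:
\begin{itemize}
\item Is there a property of typical projections that holds to accuracy $o(n^{-1/2})$ and can take the place of linearity?
\item Can it be used without losing efficiency or computational tractability?
\end{itemize}
Section \ref{sec:general} answers the first question. Along most directions the design has almost no Fourier mass at frequencies above $\ell$, even if it is discrete. That section turns this into an estimating equation and describes debiasing and a pilot estimator. Section \ref{sec:efficient} answers the second question with our main result, Theorem \ref{thm:main}. All proofs are in the appendix.

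\section{Inference under General Design}\label{sec:general}

\subsection{Background on Typical Projections}

Most projections of a high-dimensional vector are nearly Gaussian (Diaconis and Freedman, 1984), with nearly linear conditional means and nearly constant conditional variances (Hall and Li, 1993; Leeb, 2013; Steinberger and Leeb, 2018). Part (a) below is the form of these facts that we need. Part (b) is much more accurate, and it is what removes the bias.

\begin{prop}\label{prop:proj}
Assume (A1) and (A2). Let $q\le3$, let $\Phi:\R^q\to\R$ be bounded, measurable and not dependent on $\tau$, and let $F$ be one of $1$, $x_i$, $x_ix_j^T$ with $i,j\le q$. Write $\Phi$ for $\Phi(\ip{x_1}\tau,\dots,\ip{x_q}\tau)$. For large $n$, the following hold for all $\tau$ outside a set of $\pi_n$-measure at most $e^{-c\ell^2}$, where $c>0$ depends only on $\kappa$.
\begin{enumerate}
\item[(a)] $\|\E[\Phi F]-\E^\circ[\Phi F]\|\le\ell^{O(1)}\delta\,\|\Phi\|_\infty$.
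\item[(b)] If $\Phi$ is integrable and $\hat\Phi=0$ on $[-\ell/2,\ell/2]^q$, then $\|\E[\Phi F]\|\le e^{-c\ell^2}(\|\Phi\|_{L^1}+\|\Phi\|_\infty)$.
\end{enumerate}
\end{prop}

The proof of (b) uses the two-copy argument of Diaconis and Freedman. The proof of (a) iterates the Poincar\'e inequality, in the manner of Bobkov, Chistyakov and G\"otze (2017).

\subsection{An Estimating Equation that Bypasses the Link}

Fix an even smooth function $\hat K_0:\R\to[0,1]$ that equals one on $[-1,1]$ and vanishes off $[-2,2]$. Put $K(t)=\ell K_0(\ell t)$. This is a flat-top kernel (Politis and Romano, 1999). A \emph{test function} is a finite sum
\[
\chi(y,t)=\sum_j\one\{y\le r_j\}h_j(t),
\]
where the $r_j$ are rational and the $h_j$ are compactly supported $C^2$ cubic splines with rational knots and coefficients. List positive multiples of all test functions as $\chi_1,\chi_2,\dots$. By rescaling and inserting zeros, we arrange that $|\chi_d|,|\partial_t\chi_d|,|\partial_t^2\chi_d|\le1$ and $\chi_d(y,t)=0$ for $|t|>d$. For such a $\chi$ and $\vartheta\in\R^p$ define
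\begin{equation}\label{H}
H_\vartheta(z,z')=\chi(y,\ip x\vartheta)\,K(\ip{x-x'}\vartheta)\,(x-x').
\end{equation}
Weighted pairwise differences of this kind go back to Powell, Stock and Stoker (1989).

To see why (\ref{H}) is nearly unbiased, let $t=\ip x\theta$, $t'=\ip{x'}\theta$ and $\bar\chi(t)=\E[\chi(y,t)\mid x]$. Since $z$ and $z'$ are exchangeable,
\begin{equation}\label{antisym}
\E H_\theta=\tfrac12\E\big[\{\bar\chi(t)-\bar\chi(t')\}K(t-t')(x-x')\big].
\end{equation}
The Fourier transform of $\{\bar\chi(t)-\bar\chi(t')\}K(t-t')$ is
\begin{equation}\label{fourier}
\hat{\bar\chi}(\omega+\omega')\{\hat K(\omega')-\hat K(\omega)\}.
\end{equation}
It vanishes on $[-\ell,\ell]^2$ however rough $\bar\chi$ is, so Proposition \ref{prop:proj}(b) is relevant. At the same time $H_\vartheta$ is smooth in $\vartheta$, since the link is never evaluated at an estimated index.

We use the data in blocks of size $m=\lceil\ell^3\rceil$. Each block gives
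\begin{equation}\label{block}
u(\vartheta)=\frac1{m(m-1)}\sum_{i\ne i'}H_\vartheta(z_i,z_{i'})+\frac{\varepsilon}{\ell\sqrt m},\qquad A(\vartheta)=-\nabla_\vartheta u(\vartheta),
\end{equation}
where $\varepsilon\sim N(0,I_p)$ is drawn afresh for each block. This small noise keeps the variance nondegenerate for noiseless links. Put $U=\E u$, $J=\E A$ and $\Omega=m\Cov(u)$.

\subsection{Debiasing when $\Sigma$ is Unknown}

The usual debiasing methods are not available here. Node-wise regression (Zhang and Zhang, 2014; van de Geer et al., 2014) needs a sparse inverse of $J$, which can fail even when $\Sigma=I$. The method of Javanmard and Montanari (2014) needs an empirical Jacobian that does not involve the noise.

We choose the weights sequentially, so that the score is a martingale, as in the online debiasing of Deshpande et al.\ (2018, 2019). In each round we correct only for the current direction of imbalance. This is the approachability strategy of Blackwell (1956) with an exponential potential.

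\medskip\noindent\textbf{Algorithm 1 (Debiasing).} The input consists of iid pairs $(u_i,A_i)_{i\le N}$, a subspace $\mathcal V\subset\R^p$ of dimension at least two, a unit vector $a\in\mathcal V$, and a number $L$. Let $P$ be the projection onto $\mathcal V\cap a^\perp$. Put $M=\lceil L^{18}\rceil$, $R=\lfloor N/(M+M^2)\rfloor$, $\eta=L^{-2}R^{-1/2}$ and $\Gamma_0=0$. For $t=1,\dots,R$:
\begin{enumerate}
\item Let $d_t$ be the unit vector along $P\sinh(\eta P\Gamma_{t-1})$, with $\sinh$ applied entrywise. If this vector is zero, take a fixed unit vector in the range of $P$.
\item Let $\hat J_t$ and $\hat\Lambda_t$ be the averages of $A_i$ and $u_iu_i^T$ over $M$ new pairs. Set
\[
c_t=\frac{a^T\hat J_td_t+L^{-2}}{d_t^T\hat J_td_t},\qquad\tilde w_t=a-c_td_t,\qquad w_t=\frac{\tilde w_t}{(\tilde w_t^T\hat\Lambda_t\tilde w_t)^{1/2}}.
\]
Set $w_t=0$ instead if $d_t^T\hat J_td_t<1/(2L)$ or $\tilde w_t^T\hat\Lambda_t\tilde w_t<\|\tilde w_t\|^2/(2L)$.
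\item Let $\bar u_t,\bar A_t$ be averages over $M^2$ new pairs, and set $\Gamma_t=\Gamma_{t-1}+\bar A_t^Tw_t$.
\end{enumerate}
Return $\hat\Delta=\sum_tw_t^T\bar u_t/\ip{\Gamma_R}a$ and $\se=\sqrt R/(M\ip{\Gamma_R}a)$.

\begin{prop}\label{prop:debias}
Let $J=\E A_1$, $\Lambda=\Cov(u_1)$ and $\Delta\in\R^p$, and let $P_{\mathcal V}$ be the projection onto $\mathcal V$. Suppose that $N\to\infty$, $\log(Np)\le L\le N^{1/50}$, and:
\begin{enumerate}
\item $\|w^Tu_1\|_{\psi_1}\le L$ and $\|w^TA_1w'\|_{\psi_1}\le L$ for all unit vectors $w,w'$;
\item $w^TJw\ge1/L$ and $w^T\Lambda w\ge1/L$ for all unit vectors $w\in\mathcal V$;
\item $L^{21}\|\Delta\|_1\to0$ and $\sqrt{NL}\,\|\E u_1-JP_{\mathcal V}\Delta\|\to0$.
\end{enumerate}
Then $(\hat\Delta-\ip a\Delta)/\se\to_dN(0,1)$. With probability tending to one,
\[
L^{-2}\le\sqrt N\,\se\le\frac{1+o(1)}\rho,\qquad\text{where}\quad\rho=\inf_{w\in\mathcal V,\ \ip wa=1}\frac{w^TJw}{(w^T\Lambda w)^{1/2}}.
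\]
\end{prop}

\subsection{A Pilot Estimator of $\theta$}

The pilot starts from the semidefinite relaxation of d'Aspremont et al.\ (2007), applied to inverse moments. It then selects a test function and removes the bias of the starting point by iterative hard thresholding (Blumensath and Davies, 2009; Jain, Tewari and Kar, 2014). Let $k=\lceil s\ell^4\rceil$. Let $\mathcal S_k$ keep the $k$ entries of a vector that are largest in absolute value and rescale the result to unit length.

\medskip\noindent\textbf{Algorithm 2 (Pilot).} Each step uses its own $\lfloor n/\ell\rfloor$ observations.
\begin{enumerate}
\item Let $\hat\Sigma$ be the average of $xx^T$. For each of the first $\lfloor\ell\rfloor$ rationals $r$ in a fixed enumeration, let $\hat\beta_r$ and $\hat B_r$ be the averages of $\one\{y\le r\}x$ and $\one\{y\le r\}(xx^T-\hat\Sigma)$. Maximize $\tr(\hat BW)$ over all matrices $\hat B$ of the form $\hat\beta_r\hat\beta_r^T$ or $\pm\hat B_r$, and over
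\[
W\succeq0,\qquad\tr(\hat\Sigma W)\le1,\qquad\textstyle\sum_{j,j'}|W_{jj'}|\le s\ell.
\]
Let $\vartheta_0$ be a unit leading eigenvector of the optimal $W$.
\item Fix a unit vector $w_0\perp\vartheta_0$. For $d\le\ell$ form the blocks (\ref{block}) at $\vartheta_0$ with $\chi=\chi_d$. Let $\hat J_d$ and $\hat\Omega_d$ be the averages of $w_0^TAw_0$ and $m(w_0^Tu)^2$. From now on use the $\chi_d$ that maximizes $\hat J_d/(\hat\Omega_d+\ell^{-1/2})^{1/2}$.
\item Split the observations into $\lceil\ell^3\rceil$ equal batches. Iterate $\vartheta_{t+1}=\mathcal S_k(\vartheta_t+\ell^{-1}\bar u_t(\vartheta_t))$, where $\bar u_t$ is the average over the blocks of a new batch. Return the last iterate $\hat\theta$.
\end{enumerate}

\section{Efficient Inference}\label{sec:efficient}

To estimate $\ip a\theta$ for a unit vector $a$, form the blocks (\ref{block}) at $\hat\theta$ from the remaining $(1-o(1))n$ observations. Run Algorithm 1 with $\mathcal V=\hat\theta^\perp$, the unit vector $P_{\mathcal V}a/\|P_{\mathcal V}a\|$, and $L=\ell^6$. Set
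\[
\tilde\theta_a=\ip a{\hat\theta}+\|P_{\mathcal V}a\|\,\hat\Delta,\qquad\hat\nu=\sqrt n\,\|P_{\mathcal V}a\|\,\se.
\]
The procedure takes polynomial time. Its only input besides the data and $a$ is the bound $s$, which may be taken as large as (A2) allows.

Let $\varphi$ be the density of $\zeta$ in (A3). Define
\begin{equation}\label{info}
\mu(\chi)=-\iint\partial_t\{\chi(y,t)\varphi(t)^2\}\,Q(dy\mid t)\,dt,\qquad\sigma^2(\chi)=\E\big[\varphi(\zeta)^2\Var\{\chi(y^\circ,\zeta)\mid\zeta\}\big],
\end{equation}
and let $\mathcal I=\sup_\chi\mu(\chi)^2/\sigma^2(\chi)\in[0,\infty]$, with $0/0=0$. This is the Fisher information of the link. Indeed, suppose $Q$ has a density $q(y\mid t)$ that is absolutely continuous in $t$, with square-integrable score $\dot q/q$. Integration by parts gives $\mu(\chi)=\E[\chi\varphi\,\dot q/q]$. The functions $\chi\varphi$ are dense in $L^2$, so $\mathcal I=\E(\dot q/q)^2$.

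\begin{theorem}\label{thm:main}
There is an absolute constant $C_0$ such that under (A1)--(A3) the following holds. We have $\mathcal I>0$, and there are sets $\mathcal T_n$ with $\pi_n(\mathcal T_n)\ge1-e^{-c\ell^2}$ for large $n$, where $c>0$ depends only on $\kappa$, with this property. Take any sequence $\tau\in\mathcal T_n$ and any unit vectors $a$ with $|\ip a\tau|\le\|\tau\|/2$. (Every coordinate vector qualifies.) Let $\theta$ be whichever of $\pm\tau/\|\tau\|$ is closer to $\hat\theta$, and put $a_\perp=a-\ip a\theta\theta$. Then
\begin{enumerate}
\item $\|\hat\theta-\theta\|\le\ell^{O(1)}\sqrt{s/n}$ with probability tending to one;
\item $\sqrt n\,(\tilde\theta_a-\ip a\theta)/\hat\nu\to_dN(0,1)$;
\item $\hat\nu^2\le\mathcal I^{-1}a_\perp^T\Sigma^{-1}a_\perp+o_p(1)$.
\end{enumerate}
In particular $\tilde\theta_a\pm z_{1-\alpha/2}\hat\nu/\sqrt n$ has asymptotic coverage $1-\alpha$ and length $O_p(n^{-1/2})$. If $\mathcal I=\infty$, its length is $o_p(n^{-1/2})$.
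\end{theorem}

\textbf{Discussion of the Assumptions.}
\begin{enumerate}
\item (Design.) Given the eigenvalue bounds, (A1) holds for well-conditioned linear images of independent subgaussian coordinates (Rudelson and Vershynin, 2013). It also holds under the convex concentration property (Adamczak, 2015), and hence for strongly log-concave laws and Lipschitz images of Gaussian vectors. No density is needed. It excludes elliptical laws whose radius does not concentrate, which the results of Eftekhari et al.\ can accommodate.
\item (Coefficients.) The small vector $\tau^0$ is arbitrary and $D$ may vanish on any of its coordinates. So the coefficient of interest, and many others, may be zero or of order $n^{-1/2}$. There is no minimum signal condition. Up to logarithms, the upper bound on $s$ is the one that is necessary for worst-case inference in the linear model with unknown covariance (Cai and Guo, 2017). The set $\mathcal T_n$ depends on the design and the link, but not on $a$.
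\item (Link.) Assumption (A3) says that the generative exponent of Damian et al.\ (2024) is at most two. It is weaker than the condition $\E[\zeta f(\zeta)]\ne0$ of Eftekhari et al. For exponent $k^*\ge3$ and $s=o(\sqrt p)$, statistical query algorithms need about $s^{k^*}$ observations even under Gaussian design (Chen et al., 2025). So (A3) is unlikely to be removable in polynomial time when $s$ is near $\sqrt n$. The sign of $\tau$ is not identified by (\ref{model}), which explains the convention in the theorem.
\end{enumerate}

\textbf{Examples.}
\begin{itemize}
\item (One-bit compressed sensing with binary measurements.) Let $x$ be uniform on $\{-1,1\}^p$, and let $y$ be the sign of $\ip x\tau$, flipped with probability less than $1/2$. The theorem applies, with $\mathcal I=\infty$.
\item (Phase retrieval with skewed, correlated measurements.) Let $x$ be a well-conditioned linear image of independent standardized Bernoulli variables with a fixed success probability. Let $y$ be $|\ip x\tau|$ plus independent noise. Then $\E[\zeta\mid y^\circ]=0$, and (A3) holds through the second moment.
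\end{itemize}

\begin{remark}[Efficiency]
Under Gaussian design the efficient score is $(\dot q/q)(x-\E[x\mid\ip x\theta])$ (Ma and Zhu, 2013). The resulting bound for $\ip a\theta$ is the right side of assertion 3.

For the actual design, suppose that $I(t)=\E[(\dot q/q)^2\mid\zeta=t]$ is bounded, and take $a=\mathrm e_j$. Consider the parametric submodel $\tau+h\Sigma^{-1}\mathrm e_j$, $h\in\R$, in which link and design are known. By Proposition \ref{prop:proj}(a) with $\Phi=I$, its information is $(\mathcal I+o(1))(\Sigma^{-1})_{jj}$ for most $\tau$. Its Cram\'er--Rao bound for $\theta_j$ is therefore $(\Sigma^{-1})_{jj}/\mathcal I+o(1)$, which agrees with assertion 3. This submodel respects sparsity when $\Sigma^{-1}\mathrm e_j$ is sparse. Otherwise we claim only the upper bound.
\end{remark}

\begin{remark}[The restrictions on $\tau$ are needed]\label{rem:need}
Consider the first example. Let $\tau$ be supported on $b$ coordinates other than the first. If $|\ip x\tau|>h$ for every $x\in\{-1,1\}^p$, then $\tau$ and $\tau+h\mathrm e_1$ give exactly the same law of the data.

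If $b$ is odd and the nonzero entries all equal $b^{-1/2}$, this happens for every $h<b^{-1/2}$. So no procedure gives $\sqrt n$-intervals for every $\tau$.

If the entries are iid $N(0,1/b)$, a union bound shows that it happens with probability at least $1-2^bh$. So when $b\le(\frac12-\epsilon)\log_2n$, the choice $h=n^{-1/2+\epsilon/2}$ rules out $\sqrt n$-intervals even for most $\tau$. Thus $b$ must be at least logarithmic in $n$.
\end{remark}

\section{Conclusions}

For most sparse coefficient vectors, an unknown asymmetric design allows the same inference as a Gaussian one, with no regularity of the link and in polynomial time. The approximate linearity of conditional means suffices to locate $\theta$. The absence of high frequencies makes the estimating equation unbiased to the accuracy that inference requires.

The result has limits. It concerns most $\tau$, as it must by Remark \ref{rem:need}, and we offer no test of whether $\tau\in\mathcal T_n$. The powers of $\ell$ are large and have not been optimized, so the procedure as stated is of asymptotic rather than practical interest. It remains open whether typical coefficients allow $s\gg\sqrt n$, and whether (A1) can be relaxed to include mixtures with different scales.

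\appendix

\section{Tail Bounds}\label{app:tail}

Throughout, $n$ is large. The constants $c,C>0$ depend on $\kappa$ and $K_0$, and in Sections \ref{app:pilot} and \ref{app:main} also on the link. Finitely many quantities of the form $\ell^{O(1)}\sqrt\delta$ occur, and $C_0$ is chosen so that each is at most $1/\ell$. Note that $b,n\ge\ell^{2C_0}$, that $e^{-c\ell^2}\le1/n\le\delta$, and that $\|D\|_F^2\le\|D\|\tr D=1/b$.

By (A1), $\ip wx$ is subgaussian with constant $C\|w\|$, and $\Var(x^TBx)\le C\|B\|_F^2$. Cauchy--Schwarz and duality then give, for every complex random variable $h$,
\begin{equation}\label{bessel}
\|\E[hx]\|+\|\E[h(xx^T-\Sigma)]\|_F\le C(\E|h|^2)^{1/2}.
\end{equation}
The design $N(0,\Sigma)$ also satisfies (A1), with a constant depending on $\kappa$.

Write $\tau=\tau^0+D^{1/2}\gamma$ with $\gamma\sim N(0,I_p)$, and let $\E_\tau$ be expectation over $\gamma$. We use the Gaussian Poincar\'e and concentration inequalities, and Bernstein's and Hoeffding's inequalities. We also use the following bound. If $F(\gamma)$ is smooth, with polynomially bounded derivatives and values in the real symmetric $p\times p$ matrices, then
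\begin{equation}\label{nck}
\E_\tau\|F-\E_\tau F\|\le C\sqrt{\log(2p)}\;\E_\tau\Big\|\sum_j(\partial_jF)^2\Big\|^{1/2}.
\end{equation}
This combines two published results. For an independent copy $\gamma'$, one has $\E\|F-\E F\|\le\frac\pi2\E\|\sum_j\gamma_j'\partial_jF(\gamma)\|$ (Pisier, 1986, Theorem 2.2). For fixed symmetric $B_j$, one has $\E\|\sum_j\gamma_j'B_j\|\le\sqrt{2\log(2p)}\|\sum_jB_j^2\|^{1/2}$ (Tropp, 2015, Theorem 4.1.1).

\section{Proofs}

\subsection{Proof of Proposition \ref{prop:proj}}

Put $v_0=\tr(D\Sigma)\in[\kappa^{-2},\kappa^2]$.

\textbf{Part (b).} Let $(\Phi',F')$ be computed from independent design points $x_{q+1},\dots,x_{2q}$ and the same $\tau$. By Fubini's theorem,
\[
\E_\tau\|\E[\Phi F]\|_F^2=\E\big[\ip F{F'}\,\E_\tau(\Phi\Phi')\big].
\]
Given the design points, $(\ip{x_i}\tau)_{i\le2q}$ is Gaussian with covariance matrix $(x_i^TDx_j)$. By (A1), each diagonal entry is within $v_0/12$ of $v_0$ with probability $1-2e^{-cb}$. Given $x_j$ with $x_j^TDx_j\le2v_0$, the entry $x_i^TDx_j$, $i\ne j$, is subgaussian with constant $C\|Dx_j\|\le Cb^{-1/2}$. So outside an event of probability $Ce^{-cb}$, the covariance matrix is at least $(v_0/2)I$. In that case Parseval's formula gives
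\[
|\E_\tau(\Phi\Phi')|\le\Big(\int_{\R^q}|\hat\Phi(\omega)|e^{-v_0\|\omega\|^2/4}d\omega\Big)^2\le C\|\Phi\|_{L^1}^2e^{-c\ell^2}.
\]
On the remaining event we use $|\Phi\Phi'|\le\|\Phi\|_\infty^2$ and Cauchy--Schwarz. Since $\E\|F\|_F^2\le Cp^2\le Ce^{2\ell}$ and $b\ge\ell^2$, we obtain
\[
\E_\tau\|\E[\Phi F]\|_F^2\le e^{-c\ell^2}(\|\Phi\|_{L^1}+\|\Phi\|_\infty)^2.
\]
Markov's inequality proves (b), with a smaller $c$.

\textbf{Part (a), Step 1.} Suppose first that $\tau^0=0$. Put $\xi=\ip x\tau$, $\phi_j(\omega)=\E[e^{i\omega\xi}x^{\otimes j}]$, $g=e^{-v_0\omega^2/2}$ and $\bar\omega=1+|\omega|$. Define
\[
F_0=\phi_0-g,\qquad F_1=\phi_1-i\omega g\Sigma\tau,\qquad F_2=\phi_2-\phi_0\Sigma+\omega^2g\Sigma\tau\tau^T\Sigma.
\]
We claim that
\begin{equation}\label{Fj}
\E_\tau\|F_j\|\le C\bar\omega^4\sqrt{\ell/b},\qquad j=0,1,2.
\end{equation}
Let $h=\E_\tau e^{i\omega\xi}-g=e^{-\omega^2x^TDx/2}-g$. Then $(\E h^2)^{1/2}\le C\omega^2\|D\|_F\le C\omega^2b^{-1/2}$. The $\E_\tau$-means of $F_0,F_1,F_2$ are
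\[
\E h,\qquad\E[hx],\qquad\E[h(xx^T-\Sigma)]+\omega^2g\Sigma D\Sigma.
\]
By (\ref{bessel}) each has norm at most $C\omega^2b^{-1/2}$.

Next, $\nabla_\tau F_0=i\omega\phi_1$ has norm at most $C|\omega|$. The Poincar\'e inequality gives $\E_\tau|F_0|^2\le C\bar\omega^4/b$. Similarly
\[
\nabla_\tau F_1=i\omega\big\{\E[e^{i\omega\xi}(xx^T-\Sigma)]+F_0\Sigma\big\}.
\]
By (\ref{bessel}), $\|\nabla_\tau F_1D^{1/2}\|_F^2\le C\omega^2(1/b+|F_0|^2)$. Hence $\E_\tau\|F_1\|^2\le C\bar\omega^6/b$.

Finally, for a real unit vector $w$,
\[
\nabla_\tau(F_2w)=i\omega\E[e^{i\omega\xi}\ip wx(xx^T-\Sigma)]+i\omega(w^TF_1)\Sigma-i\omega\Sigma w\phi_1^T+\omega^2g\Sigma\tau w^T\Sigma.
\]
All terms but the second have Frobenius norm at most $C\bar\omega^2(1+\|\tau\|)$. Thus, uniformly in $w$,
\[
\Big(\sum_j\Big\|\frac{\partial F_2}{\partial\gamma_j}w\Big\|^2\Big)^{1/2}=\|\nabla_\tau(F_2w)D^{1/2}\|_F\le C\bar\omega^2(1+\|\tau\|)b^{-1/2}+C\bar\omega\|F_1\|.
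\]
Applying (\ref{nck}) to the real and imaginary parts of $F_2$ completes the proof of (\ref{Fj}).

\textbf{Step 2.} Let $\phi_j^\circ$ be the analogue of $\phi_j$ under the Gaussian design, and put
\[
\Xi(\tau)=\sum_{j=0}^2\int_{-2\ell}^{2\ell}\|\phi_j(\omega)-\phi_j^\circ(\omega)\|\,d\omega.
\]
The bound (\ref{Fj}) holds for both designs, with the same centering terms. So $\E_\tau\Xi\le\ell^{O(1)}b^{-1/2}$ when $\tau^0=0$. By subgaussianity, $\phi_j$ and $\phi_j^\circ$ are $C|\omega|$-Lipschitz in $\tau$, so $\Xi$ is $C\ell^2$-Lipschitz. Therefore $\E_\tau\Xi\le\ell^{O(1)}\delta$ for general $\tau^0$. By Gaussian concentration, $\Xi\le\ell^{O(1)}\delta$ and $\|\tau\|\le2$ outside a set of measure $e^{-c\ell^2}$.

\textbf{Step 3.} Let $\|\Phi\|_\infty=1$. When $\|\tau\|\le2$, setting $\Phi$ to zero off $[-\ell,\ell]^q$ changes both expectations by at most $e^{-c\ell^2}$. So we may assume $\|\Phi\|_{L^1}\le(2\ell)^q$. Let $\Phi_0=\Phi*K^{\otimes q}$. Part (b) applies to $\Phi-\Phi_0$ under both designs.

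The transform of $\Phi_0$ is bounded by $(2\ell)^q$ and supported in $[-2\ell,2\ell]^q$. By Fourier inversion and independence, $\E[\Phi_0F]$ is an integral of $\hat\Phi_0$ against a product of factors $\phi_j(\omega_i)$, each of norm at most $C$. Replacing them by $\phi_j^\circ(\omega_i)$ one at a time gives $\|\E[\Phi_0F]-\E^\circ[\Phi_0F]\|\le\ell^{O(1)}\Xi$. \qed

\subsection{The Sets $\mathcal T_n$}

Let $\theta=\tau/\|\tau\|$, $v_n=\theta^T\Sigma\theta$ and $G=\Sigma-\Sigma\theta\theta^T\Sigma/v_n$. Then
\begin{equation}\label{G}
w^TGw=\min_{t\in\R}\|\Sigma^{1/2}(w-t\theta)\|^2\ge\kappa^{-2}(\|w\|^2-\ip w\theta^2).
\end{equation}
Let $B$ denote the population version of a matrix $\hat B$ in Algorithm 2. A subscript $d$ indicates that $\chi=\chi_d$.

\begin{lemma}\label{lem:good}
Outside a set of $\pi_n$-measure $e^{-c\ell^2}$ the following hold.
\begin{enumerate}
\item[(i)] $|\|\tau\|-1|+|v_n-\tr(D\Sigma)|+\|\tau\|_\infty\le\ell^{O(1)}\delta$.
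\item[(ii)] Each $B$ satisfies $\|B-c_B\Sigma\theta\theta^T\Sigma/v_n\|\le\ell^{O(1)}\delta$ for a scalar $|c_B|\le C$. Under (A3), $\max_Bc_B$ is bounded below by a positive constant.
\item[(iii)] For all $d\le\ell$ there are $\mu_{d,n},\sigma_{d,n}$, bounded by $C$, such that
\[
\|U_d(\theta)\|\le1/n,\qquad\|J_d(\theta)-\mu_{d,n}G\|+\|\Omega_d(\theta)-\sigma_{d,n}^2G\|\le C/\ell.
\]
For fixed $d$, $\mu_{d,n}\to\mu(\chi_d)$ and $\sigma_{d,n}\to\sigma(\chi_d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Gaussian concentration. Under $\E^\circ$ write
\[
x=S\,\Sigma\theta/v_n+\tilde x,
\]
where $S=\ip x\theta$ has density $\varphi_n$, the $N(0,v_n)$ density, and $\tilde x\sim N(0,G)$ is independent of $(S,y)$. By (i), $\ip x\tau$ converges to $\zeta$ in total variation under $\E^\circ$.

For (ii), apply Proposition \ref{prop:proj}(a) to $\Phi(t)=Q((-\infty,r]\mid t)$. Under $\E^\circ$ the three matrices have the stated form exactly, with $c_B$ equal to
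\[
(\E^\circ[\one\{y\le r\}S])^2/v_n\qquad\text{or}\qquad\pm\E^\circ[\one\{y\le r\}(S^2-v_n)]/v_n.
\]
By (A3), one of these has a positive limit for some fixed rational $r$.

We turn to (iii) and drop the subscript $d$. Let $h(z)=\E[H_\theta(z,z')+H_\theta(z',z)\mid z]$. We have $\E(w^TH_\theta)^2\le C\ell^2$ for unit $w$, so Hoeffding's variance formula for U-statistics gives
\begin{equation}\label{hoeff}
\|\Omega(\theta)-\E[hh^T]+4U(\theta)U(\theta)^T\|\le C\ell^2/m+\ell^{-2}\le C/\ell.
\end{equation}

\emph{Reduction to the Gaussian design.} Put $\lambda=1/\|\tau\|\in[1/2,2]$ and integrate out the responses. Each of $U(\theta)$, $J(\theta)$ and $\E[hh^T]$ becomes a sum of a bounded number of terms $\E[\Phi_\lambda F]$ as in Proposition \ref{prop:proj}. For $U$ we use the form (\ref{antisym}). For $\E[hh^T]$ we use three independent observations.

Each $\Phi_\lambda$ is a product of kernel factors $K(\lambda(t_i-t_j))$ or $K'(\lambda(t_i-t_j))$ and of $Q$-averages built from $\chi(y,\lambda t_i)$ or $\partial_t\chi(y,\lambda t_i)$. It depends on $\tau$ only through $\lambda$. The kernel $K_0$ is a Schwartz function and $\chi$ vanishes for $|t|>\ell$. So $\Phi_\lambda$ is bounded by $\ell^{O(1)}$, and is $\ell^{O(1)}$-Lipschitz in $\lambda$ for the supremum norm.

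For $U$, the function $\Phi_\lambda$ has $L^1$ norm at most $C\ell$. By (\ref{fourier}) and rescaling, its transform vanishes on $[-\ell/2,\ell/2]^2$.

Apply Proposition \ref{prop:proj} for all $d\le\ell$ and all $\lambda$ in an $n^{-2}$-net of $[1/2,2]$. The union of the exceptional sets still has measure at most $e^{-c\ell^2}$. Outside it, $\|U(\theta)\|\le1/n$, and $J(\theta)$ and $\E[hh^T]$ are within $\ell^{O(1)}\delta$ of their Gaussian versions.

\emph{The Gaussian design.} With $K$ and $K'$ evaluated at $S-S'$, and $\chi$ at $(y,S)$,
\[
-J^\circ(\theta)=\E^\circ\big[(x-x')\{\partial_t\chi\,K\,x^T+\chi K'\,(x-x')^T\}\big].
\]
The terms in $\tilde x,\tilde x'$ contribute $-\mu_{d,n}G$, where
\[
\mu_{d,n}=-\E^\circ\big[\partial_t\chi(y,S)(K*\varphi_n)(S)+2\chi(y,S)(K*\varphi_n')(S)\big].
\]
Cross terms vanish. The remaining term is a multiple of $\Sigma\theta\theta^T\Sigma$ of norm at most $C\int(|tK(t)|+t^2|K'(t)|)dt\le C/\ell$.

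Similarly, let $\bar\chi_n(t)=\E^\circ[\chi(y,t)\mid S=t]$. The Gaussian version of $h$ is
\[
\tilde x\,\{\chi(y,S)(K*\varphi_n)(S)-(K*(\bar\chi_n\varphi_n))(S)\}
\]
plus a vector of norm at most $C\int|tK(t)|dt\le C/\ell$. Let $\sigma_{d,n}^2$ be the second moment of the expression in braces. With (\ref{hoeff}), this proves the two approximations.

For fixed $d$, the functions $K*\varphi_n$ and $K*\varphi_n'$ converge uniformly to $\varphi$ and $\varphi'$. Since $\|\tau\|\to1$ and dilation is continuous in $L^2$, we have $\bar\chi_n\varphi_n\to\bar\chi\varphi$ in $L^2(\R)$, where now $\bar\chi(t)=\int\chi(y,t)Q(dy\mid t)$. As $0\le\hat K\le1$ and $\hat K\to1$ pointwise, $K*(\bar\chi_n\varphi_n)$ has the same limit. Hence $\mu_{d,n}$ and $\sigma_{d,n}$ converge to the quantities in (\ref{info}).
\end{proof}

Replacing $(\tau,\tau^0,f)$ by $(-\tau,-\tau^0,f(-\,\cdot))$ changes neither the data, nor the assumptions, nor $\mathcal I$. Let $\mathcal T_n$ be the set of $\tau$ with the support in (A2) for which Lemma \ref{lem:good} holds in both parametrizations.

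Since $\|K^{(j)}\|_\infty\le C\ell^{j+1}$ and $x$ is subgaussian, the following hold for all $\vartheta$ and all unit vectors $w,w'$:
\begin{equation}\label{smooth}
\begin{gathered}
\|w^Tu(\vartheta)\|_{\psi_1}+\|w^TA(\vartheta)w'\|_{\psi_1}\le C\ell^2,\\
J\text{ and }\Omega\text{ are }\ell^{O(1)}\text{-Lipschitz in }\vartheta\text{ for the operator norm.}
\end{gathered}
\end{equation}
For $J$, differentiate (\ref{H}) twice and apply H\"older's inequality to the three linear forms in $x,x'$ that result. For $\Omega$, use the first line.

\subsection{Proof of Proposition \ref{prop:debias}}

\textbf{Step 1: the weights.} By construction $\|w_t\|\le\sqrt{2L}$, and $w_t$ is independent of the pairs that define $\bar u_t$ and $\bar A_t$. Call round $t$ \emph{good} if, as bilinear forms on the plane spanned by the orthonormal vectors $a,d_t$,
\[
\|\hat J_t-J\|\le2L^{-7},\qquad\|\hat\Lambda_t-\Lambda\|\le CL^{-2}.
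\]
Given the earlier rounds, this has probability at least $1-e^{-cL^2}$. For $\hat J_t$, use Bernstein's inequality with deviation $L^2/\sqrt M$. For $\hat\Lambda_t$, truncate $w^Tu_i$ at $L^3$ for $w\in\{a,d_t,(a+d_t)/\sqrt2\}$ and use Hoeffding's inequality with deviation $L^7/\sqrt M$. Here $\|\E u_1\|^2\le L^{-2}$ by condition 3. Since $R\le e^L$, all rounds are good with probability tending to one.

In a good round $w_t$ is not set to zero, and $\max(1,|c_t|)\le\|\tilde w_t\|\le CL^2$. Since $\tilde w_t^T\hat J_td_t=-L^{-2}$, we get
\[
-2L^{-2}\le\tilde w_t^TJd_t\le0.
\]
Therefore $\tilde w_t^TJa=\tilde w_t^TJ\tilde w_t+c_t\tilde w_t^TJd_t=(1+O(1/L))\tilde w_t^TJ\tilde w_t$. As $\ip{\tilde w_t}a=1$, a good round satisfies
\begin{equation}\label{round}
w_t^TJd_t\le0,\qquad w_t^T\Lambda w_t=1+O(1/L),\qquad w_t^TJa\ge(1-O(1/L))\rho.
\end{equation}

\textbf{Step 2: balance.} Let $\Psi_t=\sum_{j\le p}\cosh(\eta(P\Gamma_t)_j)$. Given $w_t$ and the past, each coordinate of $P\bar A_t^Tw_t$ has subexponential norm at most $L^2$. Use
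\[
\cosh(x+h)\le\cosh x+h\sinh x+\tfrac12h^2e^{|h|}\cosh x.
\]
The conditional mean of $\Psi_t$ is then at most
\[
\Psi_{t-1}+\eta\,w_t^TJP\sinh(\eta P\Gamma_{t-1})+C\eta^2L^4\Psi_{t-1}.
\]
In a good round the middle term is nonpositive by (\ref{round}), and $\eta^2L^4=1/R$. By induction, $\E[\Psi_R\one\{\text{all rounds are good}\}]\le Cp$. Hence, with probability tending to one, $\Psi_R\le pL$, and so
\begin{equation}\label{balance}
\|P\Gamma_R\|_\infty\le2L^3\sqrt R.
\end{equation}

\textbf{Step 3: the standard error.} For a fixed vector $w$, orthogonality of martingale differences gives
\begin{equation}\label{mart}
\ip{\Gamma_R}w=\sum_tw_t^TJw+O_p(L^2\sqrt R\,\|w\|).
\end{equation}
We have $\rho\ge cL^{-2}$, $R\ge cL^{14}$ and $\|J\|\le CL$. Take $w=a$ and use (\ref{round}). With probability tending to one,
\[
(1-o(1))R\rho\le\ip{\Gamma_R}a\le RL^2/2.
\]
Since $N=(1+o(1))RM^2$, the bounds on $\se$ follow.

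\textbf{Step 4: normality.} Write $P_{\mathcal V}\Delta=\ip a\Delta a+P\Delta$. By (\ref{mart}) with $w=P_{\mathcal V}\Delta$, and (\ref{balance}),
\[
\frac{\hat\Delta-\ip a\Delta}{\se}=\frac M{\sqrt R}\sum_tw_t^T(\bar u_t-\E u_1)+O_p\Big(\sqrt{NL}\,\|\E u_1-JP_{\mathcal V}\Delta\|+ML^3\|\Delta\|_1\Big).
\]
The remainder is $o_p(1)$ by condition 3. The first term is a normalized sum of $RM^2$ martingale differences $w_t^T(u_i-\E u_1)$. Their average conditional variance tends to one in probability by (\ref{round}). Their third absolute moments are at most $CL^{9/2}=o(M\sqrt R)$. The martingale central limit theorem (Hall and Heyde, 1980, Corollary 3.1) completes the proof. \qed

\subsection{Analysis of the Pilot Estimator}\label{app:pilot}

Fix $\tau\in\mathcal T_n$. The statements in this section hold with probability tending to one.

\textbf{Step 1: the starting point.} By Bernstein's inequality, all entries of $\hat\Sigma-\Sigma$ and of the matrices $\hat B-B$ are at most $\ell^{O(1)}n^{-1/2}$ in absolute value. Put $e=\Sigma^{1/2}\theta/\sqrt{v_n}$ and $\tilde W=\Sigma^{1/2}W\Sigma^{1/2}$. By Lemma \ref{lem:good}(ii) there is $\delta'=\ell^{O(1)}\delta$ such that every feasible $W$ satisfies
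\[
\tr\tilde W\le1+\delta',\qquad|\tr(\hat BW)-c_B\,e^T\tilde We|\le\delta'.
\]
Also $(1-\delta')\theta\theta^T/v_n$ is feasible, because $\|\theta\|_1^2\le s$. So the optimal value is at least $\max_Bc_B-C\delta'$, and the optimal pair has $c_B\ge c$ and $e^T\tilde We\ge1-C\delta'$. Hence
\[
\|\tilde W-ee^T\|_F^2\le(\tr\tilde W)^2-2e^T\tilde We+1\le C\delta'.
\]
Thus $\|W-\theta\theta^T/v_n\|\le C\sqrt{\delta'}$. By the Davis--Kahan theorem, $\vartheta_0$ is within $C\sqrt{\delta'}$ of $\theta$ or $-\theta$. Condition on the first subsample. By the symmetry in the definition of $\mathcal T_n$, we may assume
\begin{equation}\label{start}
\|\vartheta_0-\theta\|\le\ell^{O(1)}\sqrt\delta.
\end{equation}

\textbf{Step 2: the test function.} We first check that $\mathcal I>0$. Otherwise $\int Q((-\infty,r]\mid t)(h\varphi^2)'(t)dt=0$ for all rational $r$ and all our splines $h$. By approximation, this extends to all compactly supported $C^1$ functions $h$. Then each $Q((-\infty,r]\mid\cdot)$ is almost everywhere constant. So $y^\circ$ is independent of $\zeta$, contrary to (A3).

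Let $g_0=w_0^TGw_0$, which lies in $[c,C]$ by (\ref{G}) and (\ref{start}). By Lemma \ref{lem:good}(iii), (\ref{smooth}), (\ref{start}) and Chebyshev's inequality, uniformly in $d\le\ell$,
\[
\hat J_d=g_0\mu_{d,n}+O(1/\ell),\qquad\hat\Omega_d=g_0\sigma_{d,n}^2+O(1/\ell).
\]
Put $\varrho_d=\mu_{d,n}(\sigma_{d,n}^2+\ell^{-1/2}/g_0)^{-1/2}$. The selection criterion equals
\[
\sqrt{g_0}\,\varrho_d\,(1+O(\ell^{-1/2}))+O(\ell^{-3/4}).
\]
The test functions are closed under change of sign. So for every positive $\varrho_0<\sqrt{\mathcal I}$ there is a fixed $d$ with $\liminf\varrho_d>\varrho_0$. Write $\mu,\sigma,\varrho$ for the values of $\mu_{d,n},\sigma_{d,n},\varrho_d$ at the selected $d$. We conclude that
\begin{equation}\label{select}
\varrho^{-2}\le\mathcal I^{-1}+o_p(1),\qquad c\ell^{-1/4}\le\mu\le C.
\end{equation}

\textbf{Step 3: refinement.} Let $\|\cdot\|_{(2k)}$ be the Euclidean norm of the $2k$ largest entries in absolute value. We claim that if $\epsilon=\|w-\theta\|_{(2k)}\le1/\ell$, then
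\begin{equation}\label{threshold}
\|\mathcal S_k(w)-\theta\|\le(1+C\ell^{-2})\epsilon.
\end{equation}
Let $I$ be the retained set, and let $I'$ be the part of the support of $\theta$ outside $I$. If $I'$ is nonempty, at least $k-s$ indices of $I$ lie off the support, and their entries dominate those of $w_{I'}$. So $\|w_{I'}\|^2\le s\epsilon^2/(k-s)$. It follows that
\[
\|w_I-\theta\|\le\|(w-\theta)_{I\cup I'}\|+\|w_{I'}\|\le(1+C\ell^{-2})\epsilon.
\]
The sine of the angle between $w_I$ and $\theta$ is at most $\|w_I-\theta\|$. So normalizing costs a factor $1+O(\epsilon^2)$, which proves (\ref{threshold}).

Put $\Delta_t=\vartheta_t-\theta$, and suppose $\|\Delta_t\|\le\ell^{O(1)}\sqrt\delta$. By Lemma \ref{lem:good}(iii) and (\ref{smooth}),
\[
\|U(\vartheta_t)+\mu G\Delta_t\|\le1/n+C\|\Delta_t\|/\ell.
\]
As $\ip{\Delta_t}\theta=-\|\Delta_t\|^2/2$, (\ref{G}) gives $\Delta_t^TG\Delta_t\ge c\|\Delta_t\|^2$. With (\ref{select}),
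\[
\|(I-\ell^{-1}\mu G)\Delta_t\|\le(1-c\ell^{-5/4})\|\Delta_t\|.
\]
Each batch is independent of $\vartheta_t$. So Bernstein's inequality gives $\|\bar u_t(\vartheta_t)-U(\vartheta_t)\|_\infty\le\ell^{O(1)}n^{-1/2}$ for all $t$. Combining these bounds with (\ref{threshold}),
\[
\|\Delta_{t+1}\|\le(1-c\ell^{-5/4})\|\Delta_t\|+\ell^{O(1)}\sqrt{s/n}.
\]
By induction, $\|\Delta_t\|\le\|\Delta_0\|+\ell^{O(1)}\sqrt{s/n}$ for all $t$, so the supposition persists. After $\lceil\ell^3\rceil$ steps the initial error has been multiplied by at most $e^{-c\ell^{7/4}}\le1/n$. Since $\hat\theta$ is $k$-sparse, $\Delta=\theta-\hat\theta$ satisfies
\begin{equation}\label{pilot}
\|\Delta\|\le\ell^{O(1)}\sqrt{s/n},\qquad\|\Delta\|_1\le\ell^{O(1)}s/\sqrt n.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

Assertion 1 is (\ref{pilot}), and coordinate vectors qualify by Lemma \ref{lem:good}(i). Condition on the data used by Algorithm 2, on the event where (\ref{select}) and (\ref{pilot}) hold. We check the conditions of Proposition \ref{prop:debias}, with $N=(1+o(1))n/m$, $L=\ell^6$, $J=J(\hat\theta)$ and $\Lambda=\Omega(\hat\theta)/m$.

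The bounds on $L$ follow from $n\ge\ell^{2C_0}$, and condition 1 follows from (\ref{smooth}). By Lemma \ref{lem:good}(iii), (\ref{smooth}) and (\ref{pilot}),
\begin{equation}\label{final}
\|J(\hat\theta)-\mu G\|+\|\Omega(\hat\theta)-\sigma^2G\|\le C/\ell.
\end{equation}
By (\ref{G}), $w^TGw\ge c\|w\|^2$ on $\mathcal V$. So $w^TJw\ge c\ell^{-1/4}\|w\|^2$ on $\mathcal V$. The added noise gives $\Lambda\succeq\ell^{-2}m^{-1}I$. This is condition 2.

Both $\theta$ and $\hat\theta$ are unit vectors, so $\|\Delta-P_{\mathcal V}\Delta\|=\|\Delta\|^2/2$. A Taylor expansion of $U$ around $\hat\theta$ yields
\[
\|U(\hat\theta)-JP_{\mathcal V}\Delta\|\le\|U(\theta)\|+\ell^{O(1)}\|\Delta\|^2\le\ell^{O(1)}s/n.
\]
Together with (\ref{pilot}) and $s/\sqrt n\le\delta$, this is condition 3.

Next,
\[
\ip a\theta=\ip a{\hat\theta}+\ip{P_{\mathcal V}a}\Delta+O(\|\Delta\|^2),
\]
and $\|P_{\mathcal V}a\|\ge1/2$. The lower bound on $\se$ shows that $\|\Delta\|^2/\se\le\ell^{O(1)}\delta\to0$. Assertion 2 now follows from Proposition \ref{prop:debias}.

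For assertion 3, let $w\in\mathcal V$ satisfy $\ip w{P_{\mathcal V}a}=\|P_{\mathcal V}a\|$. By (\ref{select}) and (\ref{final}),
\[
w^TJw\ge(1-o(1))\mu\,w^TGw,\qquad w^T\Omega(\hat\theta)w\le(\sigma^2+\ell^{-1/2}/g_0)\,w^TGw.
\]
For every real $t$ we have $\ip{w-t\theta}{a_\perp}=\ip w{a_\perp}=\|P_{\mathcal V}a\|+o(\|w\|)$. Use Cauchy--Schwarz, (\ref{G}) and $\|w\|^2\le Cw^TGw$ to obtain
\[
w^TGw\ge(1-o(1))\frac{\|P_{\mathcal V}a\|^2}{a_\perp^T\Sigma^{-1}a_\perp}.
\]
Hence $\rho^2\ge(1-o(1))\,m\varrho^2\|P_{\mathcal V}a\|^2/(a_\perp^T\Sigma^{-1}a_\perp)$. The upper bound on $\se$ gives
\[
\hat\nu^2\le(1+o(1))\,\varrho^{-2}a_\perp^T\Sigma^{-1}a_\perp,
\]
and (\ref{select}) completes the proof. \qed

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item R. Adamczak (2015). A note on the Hanson--Wright inequality for random vectors with dependencies. \emph{Electron. Commun. Probab.} 20.
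\item A. Ai, A. Lapanowski, Y. Plan and R. Vershynin (2014). One-bit compressed sensing with non-Gaussian measurements. \emph{Linear Algebra Appl.} 441.
\item A. d'Aspremont, L. El Ghaoui, M. Jordan and G. Lanckriet (2007). A direct formulation for sparse PCA using semidefinite programming. \emph{SIAM Rev.} 49.
\item P. Bellec (2022). Observable adjustments in single-index models for regularized M-estimators. arXiv:2204.06990.
\item D. Blackwell (1956). An analog of the minimax theorem for vector payoffs. \emph{Pacific J. Math.} 6.
\item T. Blumensath and M. Davies (2009). Iterative hard thresholding for compressed sensing. \emph{Appl. Comput. Harmon. Anal.} 27.
\item S. Bobkov, G. Chistyakov and F. G\"otze (2017). Second-order concentration on the sphere. \emph{Commun. Contemp. Math.} 19.
\item D. Brillinger (1982). A generalized linear model with ``Gaussian'' regressor variables. In \emph{A Festschrift for Erich L. Lehmann}.
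\item J. Bruna, L. Pillaud-Vivien and A. Zweig (2023). On single index models beyond Gaussian data. arXiv:2307.15804.
\item T. Cai and Z. Guo (2017). Confidence intervals for high-dimensional linear regression: minimax rates and adaptivity. \emph{Ann. Statist.} 45.
\item S. Chen, B. Wu, M. Lu, Z. Yang and T. Wang (2025). Can neural networks achieve optimal computational-statistical tradeoff? An analysis on single-index model. \emph{ICLR}.
\item S. Cui, X. Guo and Z. Zhang (2024). Estimation and inference in ultrahigh dimensional partially linear single-index models. arXiv:2404.04471.
\item R. Dai, H. Song, R. F. Barber and G. Raskutti (2022). Convergence guarantee for the sparse monotone single index model. \emph{Electron. J. Stat.} 16.
\item A. Damian, L. Pillaud-Vivien, J. Lee and J. Bruna (2024). Computational-statistical gaps in Gaussian single-index models. \emph{COLT}.
\item Y. Deshpande, L. Mackey, V. Syrgkanis and M. Taddy (2018). Accurate inference for adaptive linear models. \emph{ICML}.
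\item Y. Deshpande, A. Javanmard and M. Mehrabi (2019). Online debiasing for adaptively collected high-dimensional data with applications to time series analysis. arXiv:1911.01040.
\item P. Diaconis and D. Freedman (1984). Asymptotics of graphical projection pursuit. \emph{Ann. Statist.} 12.
\item M. Eaton (1986). A characterization of spherical distributions. \emph{J. Multivariate Anal.} 20.
\item H. Eftekhari, M. Banerjee and Y. Ritov (2021). Inference in high-dimensional single-index models under symmetric designs. \emph{J. Mach. Learn. Res.} 22.
\item S. van de Geer, P. B\"uhlmann, Y. Ritov and R. Dezeure (2014). On asymptotically optimal confidence regions and tests for high-dimensional models. \emph{Ann. Statist.} 42.
\item P. Hall and C. Heyde (1980). \emph{Martingale Limit Theory and Its Application}. Academic Press.
\item P. Hall and K.-C. Li (1993). On almost linearity of low dimensional projections from high dimensional data. \emph{Ann. Statist.} 21.
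\item P. Jain, A. Tewari and P. Kar (2014). On iterative hard thresholding methods for high-dimensional M-estimation. \emph{NeurIPS}.
\item A. Javanmard and A. Montanari (2014). Confidence intervals and hypothesis testing for high-dimensional regression. \emph{J. Mach. Learn. Res.} 15.
\item H. Leeb (2013). On the conditional distributions of low-dimensional projections from high-dimensional data. \emph{Ann. Statist.} 41.
\item K.-C. Li and N. Duan (1989). Regression analysis under link violation. \emph{Ann. Statist.} 17.
\item Y. Ma and L. Zhu (2013). Efficient estimation in sufficient dimension reduction. \emph{Ann. Statist.} 41.
\item G. Pisier (1986). Probabilistic methods in the geometry of Banach spaces. \emph{Lecture Notes in Math.} 1206.
\item Y. Plan and R. Vershynin (2016). The generalized Lasso with non-linear observations. \emph{IEEE Trans. Inform. Theory} 62.
\item D. Politis and J. Romano (1999). Multivariate density estimation with general flat-top kernels of infinite order. \emph{J. Multivariate Anal.} 68.
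\item J. Powell, J. Stock and T. Stoker (1989). Semiparametric estimation of index coefficients. \emph{Econometrica} 57.
\item M. Rudelson and R. Vershynin (2013). Hanson--Wright inequality and sub-gaussian concentration. \emph{Electron. Commun. Probab.} 18.
\item K. Sawaya, Y. Uematsu and M. Imaizumi (2024). High-dimensional single-index models: link estimation and marginal inference. arXiv:2404.17812.
\item L. Steinberger and H. Leeb (2018). On conditional moments of high-dimensional random vectors given lower-dimensional projections. \emph{Bernoulli} 24.
\item J. Tropp (2015). An introduction to matrix concentration inequalities. \emph{Found. Trends Mach. Learn.} 8.
\item Z. Yang, K. Balasubramanian and H. Liu (2017). High-dimensional non-Gaussian single index models via thresholded score function estimation. \emph{ICML}.
\item C.-H. Zhang and S. Zhang (2014). Confidence intervals for low dimensional parameters in high dimensional linear models. \emph{J. R. Stat. Soc. B} 76.
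\end{list}}

\end{document}
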